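\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pt}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\be}{\mathbf e}

\title[Sharp rates for the quantum Zakharov system]{Sharp Rates in the Fourth Order Nonlinear Schr\"odinger Limit of the Quantum Zakharov System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

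\begin{abstract}
We determine how fast the Schr\"odinger part of the quantum Zakharov system in dimension $d\le3$ approaches the solution of the quantum modified nonlinear Schr\"odinger equation as the ionic speed of sound $\la$ tends to infinity. The data lie in an unweighted Sobolev space of integer order $s\ge3$, and the error is measured in $H^{s-\theta}$. For general and for compatible data, our upper and lower bounds match for every $\theta\in[0,s]$, up to a logarithm in a single case. In particular, compatible data converge at the rate $\la^{-d/2}$ with no loss of derivatives, and the logarithm in the two dimensional theorem of Fang, Lin and Segata can be removed.
\end{abstract}

\maketitle

\section{\bf Introduction}

The subject of this paper is the quantum Zakharov system
\begin{equation}\label{ZK}
\left\{\begin{array}{l}
i\pt_tE_\la+\Delta_\varepsilon E_\la=n_\la E_\la,\qquad t\ge0,\ x\in\mathbb R^d,\\[1mm]
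\la^{-2}\pt_t^2n_\la-\Delta_\varepsilon n_\la=\Delta|E_\la|^2,\\[1mm]
(E_\la,n_\la,\pt_tn_\la)|_{t=0}=(E_0,n_0,n_1).
\end{array}\right.
\end{equation}
Here $d\in\{1,2,3\}$, $\Delta_\varepsilon=\Delta-\varepsilon^2\Delta^2$ with a fixed $\varepsilon\in(0,1]$, $E_\la$ is complex valued, $n_\la$ is real valued, and $\la$ is the ionic speed of sound. The system was derived in \cite{GHPG,HS} as a quantum correction to Zakharov's model \cite{Z} of Langmuir waves, which is the case $\varepsilon=0$.

For $\varepsilon=0$, Schochet-Weinstein \cite{SW} proved convergence to the cubic Schr\"odinger equation as $\la\to\infty$, and Added-Added \cite{AA} gave the first rates. Ozawa-Tsutsumi \cite{OT} found the optimal rates for Schwartz data, namely $\la^{-1}$ in general and $\la^{-2}$ for compatible data; see also Kenig-Ponce-Vega \cite{KPV}. Masmoudi-Nakanishi \cite{MN} proved convergence in the energy space, without a rate. Recently Jia-Shen-Wu \cite{JSW} removed the spatial weights for $d=3$. They obtained the two optimal rates in $L^2$ for data in $H^3$ and $H^4$, respectively.

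For $\varepsilon>0$, Guo-Zhang-Guo \cite{GZG} proved global well-posedness in
\[
X_{s,d}=H^s(\mathbb R^d)\times H^{s-1}(\mathbb R^d)\times(H^{s-3}\cap\dot H^{-1})(\mathbb R^d),\qquad s=2,3,\dots,
\]
and Fang-Nakanishi \cite{FN} treated data in $L^2$. With $I_\varepsilon=(1-\varepsilon^2\Delta)^{-1}$, the formal limit of \eqref{ZK} is
\begin{equation}\label{4NLS}
i\pt_tE_\infty+\Delta_\varepsilon E_\infty=-(I_\varepsilon|E_\infty|^2)E_\infty,\qquad E_\infty(0)=E_0;
\end{equation}
see Choi \cite{C} for its low regularity theory. Put $f_0=n_0+I_\varepsilon|E_0|^2$, and call the data \emph{compatible} if $f_0=0$.

The limit was justified by Fang-Lin-Segata \cite{FLS}. They take data in $X_{s,d}$ with $s\ge9$, impose weighted conditions on $E_0$ and on the wave data, and lose five or six derivatives. Their bound for $E_\la-E_\infty$ is $O(\la^{-1})$ in general. For compatible data it is $O(\la^{-2})$ if $d=1,3$ and $O(\la^{-2}\log\la)$ if $d=2$. To our knowledge these bounds have not been improved. Our purpose is to find the exact rate, without weights, for every loss of derivatives.

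We need some notation. Fix an integer $s\ge3$ and $R,T>0$. Let $\cX$ be the ball of radius $R$ about the origin in $X_{s,d}$, and let $\cX_0$ be the set of compatible data in $\cX$. For $d\le2$ we also consider a condition on the low frequencies of the wave data. Put $\phi=\nabla\Delta^{-1}n_1$ and
\begin{gather*}
[g]=\|g\|_{L^1}\quad(d=1),\qquad [g]=\int_{|\xi|\le1}|\xi|^{-1}|\hat g(\xi)|\,d\xi\quad(d=2),\\
\cL=\{\text{data in }\cX:\ [f_0]\le R\},\qquad \cL_0=\{\text{data in }\cX_0:\ [\phi]\le R\}.
\end{gather*}
For a set $\mathcal S$ of data and $0\le\theta\le s$, the worst error is
\[
\cE_\theta(\mathcal S)=\sup_{(E_0,n_0,n_1)\in\mathcal S}\ \sup_{0\le t\le T}\|E_\la(t)-E_\infty(t)\|_{H^{s-\theta}}.
\]
We write $a\les b$ if $a\le Cb$, and $a\sim b$ if $a\les b\les a$. The following theorems hold for all $\theta\in[0,s]$ and all $\la\ge\la_0$. The number $\la_0$ and the constants depend only on $\varepsilon,s,\theta,R,T$.

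\begin{thm}[Case $d=1$]\label{T1}
We have
\begin{itemize}
\item[(i)] $\cE_\theta(\cX)\sim\la^{-1/2}+\la^{-(1+2\theta)/6}$,
\item[(ii)] $\cE_\theta(\cX_0)\sim\la^{-3/2}+\la^{-(1+\theta)/2}$,
\item[(iii)] $\la^{-1}\les\cE_\theta(\cL)\les\la^{-1}+\la^{-(1+2\theta)/6}$ and $\cE_\theta(\cL_0)\sim\la^{-2}+\la^{-(1+\theta)/2}$.
\end{itemize}
\end{thm}

\begin{thm}[Case $d=2$]\label{T2}
We have
\begin{itemize}
\item[(i)] $\cE_\theta(\cX)\sim\la^{-1}\sqrt{\log\la}+\la^{-(3+2\theta)/6}$,
\item[(ii)] $\cE_\theta(\cX_0)\sim\la^{-2}\sqrt{\log\la}+\la^{-(2+\theta)/2}$,
\item[(iii)] $\la^{-1}\les\cE_\theta(\cL)\les\la^{-1}+\la^{-(3+2\theta)/6}$ and $\cE_\theta(\cL_0)\sim\la^{-2}+\la^{-(2+\theta)/2}$.
\end{itemize}
\end{thm}

\begin{thm}[Case $d=3$]\label{T3}
We have
\begin{itemize}
\item[(i)] $\cE_\theta(\cX)\sim\la^{-1}+\la^{-(3+2\theta)/4}$ if $\theta\ne1/2$, and $\la^{-1}\les\cE_{1/2}(\cX)\les\la^{-1}(\log\la)^3$,
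\item[(ii)] $\cE_\theta(\cX_0)\sim\la^{-2}+\la^{-(3+\theta)/2}$.
\end{itemize}
\end{thm}

\begin{thm}[Initial layer]\label{T4}
Let $d=1,2,3$ and $Q_\la^{(0)}=\cos(\la t\sqrt{-\Delta_\varepsilon})f_0$. Then
\[
\sup_{\cX}\sup_{0\le t\le T}\big\|n_\la+I_\varepsilon|E_\la|^2-Q_\la^{(0)}\big\|_{H^{s-1-\theta}}\sim\la^{-1}+\la^{-(d+2\theta)/4}.
\]
\end{thm}

\begin{rem}
For $d=2$, $[g]$ is finite if $g\in L^1+\dot H^{-\sigma}$ with $0<\sigma<1$. Hence, for $d\le2$, the data in parts (i) and (ii) of the theorems of \cite{FLS} belong to $\cL$ and $\cL_0$, respectively, for some $R$. Our theorems therefore contain the convergence estimates of \cite{FLS}. The rate $\la^{-2}$ holds on $\cL_0$ (on $\cX_0$ if $d=3$) \emph{if and only if} $\theta\ge4-d$. For $d\le2$ it fails without a low frequency condition, however smooth the data are.
\end{rem}

\begin{rem}
We do not treat the energy space $s=2$. We also leave open whether a logarithm is needed in Theorem \ref{T3} (i) at $\theta=1/2$, and we do not claim that the dependence on $\theta$ is sharp for the class $\cL$.
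\end{rem}

We now describe the method. As in \cite{OT,FLS}, the error is driven by $Q_\la E_\la$, where $Q_\la=n_\la+I_\varepsilon|E_\la|^2$. Those papers use spatial decay to make this product small. We test it against a free Schr\"odinger wave and use its oscillation in time. Two resonances limit the gain. At frequency $\la^{1/3}$ a Schr\"odinger wave travels at the speed of sound. At frequency $\la^{1/2}$ it has the same time frequency as the sound wave of the same wave number. Wave packets at these two frequencies give the terms depending on $\theta$.

Several tools are borrowed. The role of resonant frequencies in such limits is known from \cite{MN}, and integration by parts in the wave phase alone is used in \cite{JSW}. We use mixed norms $L^r_xL^a_t$ as in \cite{KPV}, and estimate them through resolvents as in Ruiz-Vega \cite{RV}. The three dimensional case of Lemma \ref{res} is an estimate of Loomis-Whitney type, with an angular decomposition in the spirit of \cite{BHHT,BH}.

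Section 2 contains space-time estimates for the solution. In Section 3 we prove the theorems from two lemmas on $Q_\la$, and these lemmas are proved in Section 4.

\section{\bf Preliminaries}

The scaling $(E,n)\mapsto(\varepsilon E,\varepsilon^2n)(\varepsilon^2t,\varepsilon x)$ changes $(\varepsilon,\la)$ into $(1,\varepsilon\la)$. So we take $\varepsilon=1$, and $\la$ is always large. We write
\[
E=E_\la,\quad n=n_\la,\quad u=E_\infty,\quad w=E-u,\quad \rho=|E|^2,\quad I=I_1.
\]
Let $p(\xi)=|\xi|^2+|\xi|^4$ and $\om(\xi)=\sqrt{p(\xi)}=|\xi|\jb\xi$. The same letters denote the Fourier multipliers and the radial profiles. Put
\[
U(t)=e^{-itp},\qquad WF(t)=\la\int_0^t\frac{\sin(\la(t-\tau)\om)}{\om}F(\tau)\,d\tau,
\]
so that $(\la^{-2}\pt_t^2+p)WF=F$ with zero data.

For data in $\cX$, \eqref{ZK} has a unique solution in $C([0,\infty);X_{s,d})$ by \cite[Theorem 1.1]{GZG}, and \eqref{4NLS} has a unique solution in $C([0,\infty);H^s)$ by \cite[Proposition 2.5]{FLS}. The conservation laws bound $u$ in $H^2$. Since $\|(I|u|^2)u\|_{H^s}\les\|u\|_{L^\infty}^2\|u\|_{H^s}$, we have $\|u(t)\|_{H^s}\le C(R,T)$ on $[0,T]$.

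We work on an interval $[0,T']\subset[0,T]$ on which
\begin{equation}\label{boot}
\|E(t)\|_{H^s}+\|n(t)\|_{H^{s-1}}\le B.
\end{equation}
Constants may depend on $B$, but not on $T'$ or $\la$. In Section 3 we show that one can take $T'=T$ and $B=B(R,T)$. We use the standard product rule
\begin{equation}\label{prod}
H^a\cdot H^b\subset H^c\qquad\text{if}\quad c\le\min(a,b),\quad a+b\ge0,\quad a+b>c+d/2.
\end{equation}
In particular $nE$ is bounded in $H^{s-1}$ and $\pt_tE$ in $H^{s-4}$.

Let $\chi$ be a smooth radial cutoff, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $\mu\in\{1,2,4,\dots\}$ put $P_{\le\mu}=\chi(D/\mu)$, $P_1=P_{\le1}$, and $P_\mu=P_{\le\mu}-P_{\le\mu/2}$ if $\mu\ge2$. We write $F_\mu=P_\mu F$ and $F_{\le\mu}=P_{\le\mu}F$. The letter $c_\mu$ stands for a nonnegative sequence of bounded $\ell^2$ norm, which may change from place to place.

Let $\|F\|_{r,a}$ be the norm of $L^r_x(\mathbb R^d;L^a_t(0,T'))$. Young's and Bernstein's inequalities in $x$ hold in these norms. Set
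\[
q=\frac{2(d+1)}{d-1},\qquad \beta=\frac1{d+1},\qquad \alpha=\frac d2-\beta=(1+\beta)\frac{d-1}2.
\]
Thus $q=\infty,6,4$ and $\alpha=0,\frac23,\frac54$ for $d=1,2,3$. Since $1/q'=1/2+\beta$, H\"older's inequality gives
\begin{gather}
\|FG\|_{q',2}\le\|F\|_{d+1,2}\|G\|_{2,\infty},\qquad \|FG\|_{q',2}\le\|F\|_{2,2}\|G\|_{d+1,\infty},\label{Hol}\\
\|F\|_{d+1,2}\le\|F\|_{2,2}^{(3-d)/2}\|F\|_{q,2}^{(d-1)/2}.\label{int}
\end{gather}

\begin{lem}\label{lin}
For $\mu\ge2$,
\begin{gather}
\|U(t)f_\mu\|_{q,2}\les\mu^{-1-\beta}\|f_\mu\|_{L^2},\qquad
\|e^{\pm i\la t\om}f_\mu\|_{q,2}\les\la^{-1/2}\mu^{-\beta}\|f_\mu\|_{L^2},\label{hom}\\
\Big\|\int_0^tU(t-\tau)F_\mu(\tau)\,d\tau\Big\|_{q,2}+\|WF_\mu\|_{q,2}\les\mu^{-2-2\beta}\|F_\mu\|_{q',2},\label{inh}\\
\|WF_\mu\|_{L^\infty_tL^2_x}\les\la^{1/2}\mu^{-2-\beta}\|F_\mu\|_{q',2}.\label{dual}
\end{gather}
\end{lem}

\begin{proof}
The Stein-Tomas theorem \cite{St}, which is trivial for $d=1$, states that
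\[
\Big\|\int_{|\xi|=r}e^{ix\cdot\xi}g\,d\sigma\Big\|_{L^q}\les r^{1/2-\beta}\|g\|_{L^2(d\sigma)}.
\]
Let $h=p$ or $h=\la\om$. Plancherel's theorem in $t$ and Minkowski's inequality give $\|e^{\pm ith}f\|_{q,2}\les\||\xi|^{1/2-\beta}h'(|\xi|)^{-1/2}\hat f\|_{L^2}$. This proves \eqref{hom}, and \eqref{dual} follows by duality.

Next we use the resolvent estimate
\begin{equation}\label{KRS}
\|(-\Delta-\zeta)^{-1}\|_{L^{q'}\to L^q}\les|\zeta|^{-\beta},\qquad\zeta\in\mathbb C\setminus[0,\infty).
\end{equation}
It is due to Kenig-Ruiz-Sogge \cite{KRS}; see \cite{F} for $d=2$. For $d=1$ it follows from the explicit kernel. Given $z\notin[0,\infty)$, write
\[
p(\xi)-z=(|\xi|^2-\zeta)(|\xi|^2+1+\zeta),\qquad\zeta^2+\zeta=z,\quad\operatorname{Re}\zeta\ge-\tfrac12.
\]
The inverse of the second factor, cut off smoothly to $\mu/4\le|\xi|\le4\mu$, has a kernel of $L^1$ norm $O(\mu^{-2})$. The inverse of the first, cut off in the same way, maps $L^{q'}$ to $L^q$ with norm $O(\mu^{-2\beta})$. This follows from \eqref{KRS} if $|\zeta|\ge\mu^2/100$, and from Young's inequality otherwise. Hence
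\[
\|(p-z)^{-1}f_\mu\|_{L^q}\les\mu^{-2-2\beta}\|f_\mu\|_{L^{q'}}.
\]
Extend $F$ by zero in time, multiply by $e^{-t}$, and take the Fourier transform in $t$. Up to unimodular factors, the two operators in \eqref{inh} become $(p-z)^{-1}$ with $z=\sigma+i$ and $z=\la^{-2}(\sigma+i)^2$, $\sigma\in\mathbb R$. Since $q'\le2\le q$, Plancherel's theorem and Minkowski's inequality yield \eqref{inh}.
\end{proof}

Stationary phase gives $\|U(t)P_\mu\|_{L^1\to L^\infty}\les(\mu^2|t|)^{-d/2}$. Hence we have the usual Strichartz estimate (see \cite{KT,P})
\begin{equation}\label{Str}
\|U(t)f_\mu\|_{L^{8/d}_tL^4_x}\les\mu^{-d/4}\|f_\mu\|_{L^2}.
\end{equation}

\begin{lem}\label{EE}
For $\mu\ge1$,
\[
\|E_\mu\|_{2,\infty}\les\mu^{2-s}c_\mu,\qquad\|E_\mu\|_{d+1,2}\les\mu^{-s-\alpha}c_\mu,\qquad\|E_\mu\|_{L^{8/3}_tL^4_x}\les\mu^{-s-d/8}.
\]
If $v=U(t)v_0$ and $\|v_0\|_{H^{-m}}\le1$, then $\|v_\mu\|_{2,\infty}\les\mu^{m+2}c_\mu$ and $\|v_\mu\|_{d+1,2}\les\mu^{m-\alpha}c_\mu$.
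\end{lem}

\begin{proof}
The first bound follows from
$\|E_\mu\|_{2,\infty}^2\le\|E_\mu(0)\|_{L^2}^2+2\|E_\mu\|_{2,2}\|\pt_tE_\mu\|_{2,2}$.
With Bernstein's inequality it gives $\sum_\mu\|E_\mu\|_{d+1,\infty}\les\sum_\mu\mu^{11/4-s}\les1$.

Write $nE=F'+F''$ with $F''=\sum_{N\ge16}(P_Nn)E_{\le N/16}$. Then $\|F'\|_{H^s}\les\|n\|_{L^\infty}\|E\|_{H^s}\les1$, and $\|F''_\mu\|_{q',2}\les\mu^{1-s}c_\mu$ by \eqref{Hol}. In Duhamel's formula, apply \eqref{hom} to $E_0$ and $F'$, and \eqref{inh} to $F''$. We get $\|E_\mu\|_{q,2}\les\mu^{-s-1-\beta}c_\mu$ for $\mu\ge2$. For $\mu=1$ this follows from Bernstein's inequality. Now \eqref{int} gives the second bound. The bounds for $v$ are proved in the same way.

For the third bound we use short time intervals, as in Koch-Tzvetkov \cite{KTz}. On an interval of length at most $1/\mu$, Duhamel's formula and \eqref{Str} bound $E_\mu$ in $L^{8/d}_tL^4_x$ by $C\mu^{-d/4}(\mu^{-s}+\mu^{-1}\mu^{1-s})$. Summing over $O(\mu)$ intervals costs a factor $\mu^{d/8}$.
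\end{proof}

\begin{lem}\label{rho}
We can write $\pt_t\rho=\nabla\cdot J$ and $\pt_t^2\rho=G+\nabla\cdot S$, where $P_1G=0$ and
\begin{gather*}
\|J(0)\|_{H^{s-3}}+\|J(0)\|_{L^1}+\|S\|_{L^{4/3}_tH^{s-4}_x}+\|P_1S\|_{L^\infty_tL^1_x}\les1,\\
\|\rho_\mu\|_{q',2}+\mu^{-8}\|G_\mu\|_{q',2}\les\mu^{-s-\alpha}c_\mu.
\end{gather*}
\end{lem}

\begin{proof}
The expression $(pf)\bar g-f\,\overline{pg}$ is the divergence of a linear combination of terms $\pt^af\,\pt^b\bar g$ with $|a|+|b|\le3$. Hence $\pt_t\rho=\nabla\cdot J$, where $J$ is such a combination with $f=g=E$. The bounds for $J(0)$ follow from \eqref{prod} and the Cauchy-Schwarz inequality.

Applying the same identity to each term of $J$, we get $\pt_tJ=\nabla\cdot\cT+S'$. Here $\cT$ is a combination of terms $\pt^aE\,\pt^b\bar E$ with $|a|+|b|\le6$. The field $S'$ is a combination of terms $\pt^a(nE)\pt^b\bar E$ with $|a|+|b|\le3$, and of their conjugates. These products are defined by \eqref{prod}, and $S'$ is bounded in $H^{s-4}$. Also $P_1S'$ is bounded in $L^1$, as one sees by moving one derivative outside the product when $|a|=3$.

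Decompose both factors in $\cT$ dyadically, and call the two frequencies $N\ge L$. Let $\cT'$ be the sum over $N\ge16L$ and $\cT''$ the rest. Put $G=\nabla\cdot(\nabla\cdot\cT')$ and $S=\nabla\cdot\cT''+S'$. Then $P_1G=0$ and $\|\cT''\|_{L^1}\les\|E\|_{H^3}^2$. By Lemma \ref{EE},
\[
\|\cT''\|_{L^{4/3}_tH^{s-3}_x}\les\sum_NN^{s-3}N^6N^{-2s-d/4}\les1.
\]
Finally, \eqref{Hol} and Lemma \ref{EE} give
\[
\|\pt^aE_N\,\pt^b\bar E_L\|_{q',2}\les N^{|a|+|b|-s-\alpha}c_N\,L^{2-s}.
\]
Only $N\sim\mu$ contributes to $G_\mu$. Only $N\sim\mu$ and $N\sim L\gg\mu$ contribute to $\rho_\mu$. Summation proves the last estimate.
\end{proof}

\section{\bf Proofs of Theorems \ref{T1}--\ref{T4}}

Put $Q=n+I\rho$. The second equation of \eqref{ZK} gives $Q=Q^{(0)}+(\la\om)^{-1}\sin(\la t\om)n_1+\Theta$, where
\begin{equation}\label{Theta}
\Theta=I\rho-\cos(\la t\om)I\rho(0)+W\Delta\rho=\frac{\sin(\la t\om)}{\la\om}I\pt_t\rho(0)+\la^{-2}WI\pt_t^2\rho.
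\end{equation}
The two expressions agree because $pI=-\Delta$, so that they solve the same Cauchy problem. We use the second below frequency $\sqrt\la$ and the first above it. With $\Pi=\chi(D/\sqrt\la)$ we obtain $Q=Q^{(0)}+Q^{(1)}+Q^{(2)}$, where
\begin{align*}
Q^{(1)}&=\frac{\sin(\la t\om)}{\la\om}\nabla\cdot\big(\phi+\Pi IJ(0)\big)+\int_0^t\frac{\sin(\la(t-\tau)\om)}{\la\om}\nabla\cdot\Pi IS(\tau)\,d\tau,\\
Q^{(2)}&=\la^{-2}\Pi WIG+(1-\Pi)\Theta.
\end{align*}

Let $0\le\theta\le4-d$, $m=s-\theta$ and $0<t_0\le T'$. For $v=U(t)v_0$, where $v_0$ is a Schwartz function with $\|v_0\|_{H^{-m}}\le1$, define
\[
\cB(F)=\int_0^{t_0}\!\!\int FE\bar v\,dx\,dt.
\]
Subtracting \eqref{4NLS} from the first equation of \eqref{ZK}, we find
\begin{equation}\label{weq}
(w(t_0),v(t_0))_{L^2}=-i\cB(Q)+i\int_0^{t_0}\big((I|E|^2)E-(I|u|^2)u,\,v\big)_{L^2}\,dt.
\end{equation}
By \eqref{prod}, the cubic difference is bounded in $H^k$ by $C\|w\|_{H^k}$ for $0\le k\le s$. Set
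\[
r_1(\la)=\la^{-1/2},\qquad r_2(\la)=\la^{-1}\sqrt{\log\la},\qquad r_3(\la)=\la^{-1},
\]
and
\[
\kappa=\la^{-(d+2\theta)/4}+\la^{-(2d-1+2\theta)/6}\ell,
\]
where $\ell=1$ for $d\le2$ and $\ell=(\log\la)^3$ for $d=3$.

\begin{lem}\label{free}
Let $0\le\tau\le t_0$, $\cN=\|g\|_{H^{s-1}}+\|h\|_{H^{s-2}}$ and
\[
Z(t)=\mathbf 1_{t\ge\tau}\Big(\cos(\la(t-\tau)\om)g+\frac{\sin(\la(t-\tau)\om)}{\om}\nabla\cdot h\Big).
\]
Then
\[
|\cB(Z)|\les\Gamma+\cN\Big(\kappa+\int_0^{t_0}\|w\|_{H^m}dt\Big)
\]
with $\Gamma=r_d(\la)\cN$. If $d\le2$, this also holds with $\Gamma=\la^{-1}(\cN+[P_1g]+[P_1h])$.
\end{lem}

\begin{lem}\label{forced}
We have $|\cB(Q^{(2)})|\les\la^{-(d+\theta)/2}$. Moreover, for all $\sigma\ge0$ and $t\le T'$,
\[
\|Q^{(2)}(t)\|_{H^{s-1-\sigma}}\les\la^{-3/2}+\la^{-(d+2\sigma)/4}.
\]
\end{lem}

We postpone the proofs of these lemmas to Section 4.

\begin{proof}[\bf Proof of the upper bounds]
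Apply Lemma \ref{free} to $Q^{(0)}$ and to the free waves of which $Q^{(1)}$ is a superposition. By Lemma \ref{rho}, the total size $\cN$ of the latter is $O(\la^{-1})$. Then \eqref{weq}, Lemma \ref{forced} and Gronwall's lemma give
\begin{equation}\label{up}
\sup_{t\le T'}\|w\|_{H^{s-\theta}}\les(\|f_0\|_{H^{s-1}}+\la^{-1})(r_d+\kappa)+\la^{-(d+\theta)/2}.
\end{equation}
Since $\|Q^{(1)}\|_{H^{s-1}}\les\la^{-1}$, we also have
\begin{equation}\label{upQ}
\sup_{t\le T'}\|Q-Q^{(0)}\|_{H^{s-1-\sigma}}\les\la^{-1}+\la^{-(d+2\sigma)/4},\qquad\sigma\ge0.
\end{equation}

Take first $\theta=\sigma=0$. If $\la\ge\la_0(B,R,T)$, both left hand sides are at most $1$. Since $E=u+w$ and $n=Q-I|E|^2$, the left hand side of \eqref{boot} is then at most a constant $B_0(R,T)$ independent of $B$. Choose $B=2B_0$. By continuity in time, \eqref{boot} holds with $T'=T$.

Now \eqref{upQ} is the upper bound in Theorem \ref{T4}. For $\theta\le4-d$ we have $\la^{-1}\kappa\les\la^{-(d+\theta)/2}\le\kappa$, so \eqref{up} gives
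\[
\cE_\theta(\cX)\les r_d+\kappa,\qquad\cE_\theta(\cX_0)\les\la^{-1}r_d+\la^{-(d+\theta)/2}.
\]
For the class $\cL$ we use the second choice of $\Gamma$ for $Q^{(0)}$. For $\cL_0$ we use it for $Q^{(1)}$, noting that $[P_1h]\les\|P_1h\|_{L^1}$ and applying Lemma \ref{rho}. In both cases $r_d$ is replaced by $\la^{-1}$.

If $d\le2$, the second term of $\kappa$ dominates the first. If $d=3$, the second term is dominated by the first for $\theta<1/2$, and by $\la^{-1}$ for $\theta>1/2$. For $\theta>4-d$ we use the bounds for $\theta=4-d$, where $\kappa\les\la^{-1}$. All the upper bounds follow.
\end{proof}

\begin{proof}[\bf Proof of the lower bounds]
Below, $\delta>0$ is fixed so small that the data lie in the class under consideration.

\smallskip\noindent\underline{Step 1: the terms independent of $\theta$.}
Let $E_0=v_0=\delta e^{-|x|^2}$. Since $E_0$ is real, $\nabla\cdot J(0)=0$. Let $\hat g$ be real, radial and supported in $\Omega=\{|\eta|\le1\}$, with $\|\hat g\|_{L^2}=\delta$. We treat two cases $j=0,1$ together:
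\[
\begin{array}{llll}
j=0:&(f_0,n_1)=(g,0),&Z=\cos(\la t\om)g,&\psi_t=\sin(\la t\om)/(\la\om),\\[1mm]
j=1:&(f_0,n_1)=(0,\om g),&Z=\la^{-1}\sin(\la t\om)g,&\psi_t=(1-\cos(\la t\om))/(\la\om).
\end{array}
\]
Then $\int_0^tZ=\la^{-j}\psi_t(D)g$, and $Q-Z$ is the sum of $Q^{(2)}$ and the integral in $Q^{(1)}$. By \eqref{weq}, $|\cB(Q)|\les\sup_t\|w\|_{L^2}$. Since $P_1\pt_t(E\bar v)$ is bounded in $L^1$, an integration by parts gives
\begin{equation}\label{low}
\la^j\cB(Z)=\int|E_0|^2\,\psi_{t_0}(D)g\,dx+O\Big(t_0\sup_{t\le t_0}\|\psi_t\|_{L^2(\Omega)}\Big).
\end{equation}
Note that the Fourier transform of $|E_0|^2$ is positive.

First take $t_0=1/\la$ and a fixed smooth $\hat g\ge0$ supported in $1/2<|\eta|<1$. Then \eqref{low} gives $|\cB(Z)|\gtrsim\la^{-1-j}$. By Lemmas \ref{rho} and \ref{forced}, $\|Q-Z\|_{H^{-1}}\les\la^{-5/4}$ on $[0,t_0]$, so $|\cB(Q-Z)|\les\la^{-9/4}$. Thus $\sup_t\|w\|_{L^2}\gtrsim\la^{-1-j}$. If $d\le2$, these data belong to $\cL$ for $j=0$ and to $\cL_0$ for $j=1$. For $j=1$ we also get $\|Q(t_0)\|_{H^{-1}}\gtrsim\la^{-1}$, which is the first term in Theorem \ref{T4}.

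Next let $d\le2$, and let $\hat g$ be a positive multiple of $\psi_{t_0}\mathbf 1_\Omega$. For $t\le t_0$ and $\la t_0$ large we have, with absolute constants,
\[
\|\psi_t\|_{L^2(\Omega)}\les\big\|\min\big(t_0,(\la|\eta|)^{-1}\big)\big\|_{L^2(\Omega)}\sim t_0\,r_d(\la t_0)\sim\|\psi_{t_0}\|_{L^2(\Omega)}.
\]
The integral in \eqref{low} is $\gtrsim\|\psi_{t_0}\|_{L^2(\Omega)}$. Fixing $t_0$ small, we get $|\cB(Z)|\gtrsim\la^{-j}r_d(\la)$. Lemmas \ref{free} and \ref{forced} with $\theta=4-d$, together with \eqref{up}, give
\[
|\cB(Q-Z)|\les\la^{-2}+\la^{-1-j}r_d=o(\la^{-j}r_d).
\]
Hence $\sup_t\|w\|_{L^2}\gtrsim\la^{-j}r_d$.

\smallskip\noindent\underline{Step 2: expansion for wave packets.}
From now on $n_1=0$, so that $n=\cos(\la t\om)n_0+W\Delta|E|^2$. Let $\cR$ be a box centred at $0$ of volume $A^2$, and let $\hat\varphi_\zeta=A^{-1}\mathbf 1_{\zeta+\cR}$. For $k=0$ or $k=s$ put
\[
\|f\|_Y=\|\jb\xi^k\hat f\|_{L^2}+A^{-1}\|\jb\xi^k\hat f\|_{L^1}.
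\]
Then $\|fg\|_Y\les A\|f\|_Y\|g\|_Y$, and $W\Delta$ has norm $O(\la)$ on $C([0,T];Y)$. Suppose that
\[
\gamma:=A\|n_0\|_Y+\la A^2\|E_0\|_Y^2\to0\qquad\text{as }\la\to\infty.
\]
The integral equations for $E$ and $u$ can then be solved by contraction in $C([0,T];Y)$. The fixed points are our solutions, by uniqueness in $C([0,T];L^2\cap\mathcal FL^1)$. With $V=U(t)E_0$ we obtain $\|E-V\|_Y\les\gamma\|E_0\|_Y$ and $\|u-V\|_Y\les\la^{-1}\gamma\|E_0\|_Y$. Therefore, in $Y$,
\begin{equation}\label{Pic}
w(t)=-i\int_0^tU(t-\tau)\big\{\big(\cos(\la\tau\om)n_0+W\Delta|V|^2\big)V\big\}\,d\tau+o(\gamma\|E_0\|_Y).
\end{equation}
The two parts of this integral are bounded by the two terms of $\gamma$, respectively, times $C\|E_0\|_Y$. Let $\be=(1,0,\dots,0)$ and
\begin{equation}\label{Phi}
\Phi(\xi,\eta)=p(\xi+\eta)-p(\xi)-\la\om(\eta).
\end{equation}

\smallskip\noindent\underline{Step 3: general data.}
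Take $E_0=a\varphi_{\xi_0}$ and $n_0=a'(\varphi_{\eta_0}+\varphi_{-\eta_0})$. In both examples below, $\Phi=O(1)$ and $\la\om(\eta)\to\infty$ uniformly for $\xi\in\xi_0+\cR$ and $\eta\in\eta_0+\cR$. Hence
\[
\int_0^te^{i\tau(p(\xi+\eta)-p(\xi))}\cos(\la\tau\om(\eta))\,d\tau=\frac t2+O(t^2)+o(1).
\]
For small fixed $t$, the Fourier transform of the part of \eqref{Pic} containing $n_0$ thus has modulus $\gtrsim aa'$ on $\xi_0+\eta_0+\cR$. In both examples the first term of $\gamma$ is much larger than the second, and the rest of \eqref{Pic} is negligible on this box.

(a) Define $N\sim\la^{1/3}$ by $p'(N)=\la$, and take $k=0$,
\begin{gather*}
\cR=[-\la^{-1/3},\la^{-1/3}]\times[-\la^{-2/3},\la^{-2/3}]^{d-1},\\
\xi_0=N\be,\qquad\eta_0=10\la^{-1/3}\be,\qquad a=\delta N^{-s},\qquad a'=\delta.
\end{gather*}
Both $\la\om(\eta)$ and $p(\xi+\eta)-p(\xi)$ equal $\la\,\eta\cdot\be+O(1)$, and $\gamma\sim A\sim\la^{-(2d-1)/6}$. We get
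\[
\|w(t)\|_{H^{s-\theta}}\gtrsim AN^{-\theta}\sim\la^{-(2d-1+2\theta)/6}.
\]

(b) Define $M\sim\la^{1/2}$ by $\om(M)=\la$, and take $k=s$,
\begin{gather*}
\cR=[-M^{-3},M^{-3}]\times[-M^{-1},M^{-1}]^{d-1},\\
\xi_0=0,\qquad\eta_0=M\be,\qquad a=\delta,\qquad a'=\delta M^{1-s}.
\end{gather*}
On $M\be+2\cR$ we have $|\xi|=M+O(M^{-3})$. Hence
\begin{equation}\label{resM}
p=\la^2+O(1)\ \text{ and }\ \la\om=\la^2+O(1)\ \text{ on }M\be+2\cR,\qquad p=O(1)\ \text{ on }\cR.
\end{equation}
Here $\gamma\sim AM\sim M^{-d/2}$, and we get $\|w(t)\|_{H^{s-\theta}}\gtrsim AM^{1-\theta}\sim\la^{-(d+2\theta)/4}$.

\smallskip\noindent\underline{Step 4: compatible data.}
Keep $M$, $\cR$ and $k=s$ from (b), and take
\[
E_0=\delta(\varphi_0+M^{-s}\varphi_{M\be}),\qquad n_0=-I|E_0|^2.
\]
These data lie in $\cX_0$, and in $\cL_0$ if $d\le2$. Now $\gamma\sim\la A^2\sim M^{-d}$, while $A\|n_0\|_Y\les A^2=o(\gamma)$.

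Write $V=V^0+V^1$ according to the two packets. The cubic terms of \eqref{Pic} with frequency near $M\be$ come from $W\Delta(V^1\overline{V^0})V^0$ and $W\Delta(|V^0|^2+|V^1|^2)V^1$. The latter is $O(\gamma/M)$ in $Y$, because $|\eta|^2/\om(\eta)\les1/M$ on $2\cR$. In the former, the frequencies satisfy $\xi=\xi_1-\xi_2+\xi_3$ with $\xi_1\in M\be+\cR$ and $\xi_2,\xi_3\in\cR$. For $\xi\in M\be+\cR$ the admissible pairs $(\xi_1,\xi_2)$ have measure $\sim A^4$. By \eqref{resM}, the time integral is
\[
\int_0^t\!\!\int_0^\tau e^{i\tau(p(\xi)-p(\xi_3))}\sin\big(\la(\tau-\tau')\om(\xi_1-\xi_2)\big)e^{-i\tau'(p(\xi_1)-p(\xi_2))}\,d\tau'd\tau=\frac{it^2}4+O(t^3)+o(1).
\]
For small fixed $t$, this term therefore has a Fourier transform of modulus $\gtrsim\la AM^{-s}$ on $M\be+\cR$. Its $H^s$ norm there is $\gtrsim\la A^2\sim\gamma$, and we conclude that
\[
\|w(t)\|_{H^{s-\theta}}\gtrsim M^{-d-\theta}\sim\la^{-(d+\theta)/2}.
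\]

Finally, $Q=W\Delta|V|^2+o(\la A)$ in $Y$. The same computation with a single time integral shows that the Fourier transform of $W\Delta|V|^2$ has modulus $\gtrsim\la M^{-s}$ on $M\be+\cR$. Hence $\|Q(t)\|_{H^{s-1-\theta}}\gtrsim\la AM^{-1-\theta}\sim\la^{-(d+2\theta)/4}$. Since $Q^{(0)}=0$, this is the remaining term in Theorem \ref{T4}.
\end{proof}

\section{\bf Estimates for $Q_\la$}

It remains to prove Lemmas \ref{free} and \ref{forced}. Fix a large dyadic constant $K$ and decompose the three factors in $\cB(F)$ dyadically. This gives $\cB=\cB'+\cB''$, where
\[
\cB'(F)=\sum_\mu\iint F_\mu b_\mu,\quad b_\mu=\tilde P_\mu(E_{\le K\mu}\bar v_{\le K\mu}),\qquad
\cB''(F)=\sum_{L\sim N}\iint F_{\ll N}E_L\bar v_N.
\]
Here $\tilde P_\mu=\sum_{\mu/2\le\nu\le2\mu}P_\nu$, and $F_{\ll N}$ is the sum of the $F_\mu$ with $K\mu<\max(L,N)$. We claim that
\begin{equation}\label{b}
\|b_\mu\|_{q',2}+\mu^{-4}\|\pt_tb_\mu\|_{q',2}\les\mu^{m-\alpha}c_\mu,\qquad\|b_\mu\|_{L^\infty_tL^2_x}\les\mu^m.
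\end{equation}
The last bound holds because $E$ is bounded. By \eqref{Hol} and Lemma \ref{EE},
\begin{equation}\label{Ev}
\|E_L\bar v_N\|_{q',2}\les L^{2-s}N^{m-\alpha}c_N.
\end{equation}
Only terms with $\max(L,N)\sim\mu$ contribute to $b_\mu$, and $m\ge d-1\ge\alpha$. Those with $N\sim\mu$ sum to $O(\mu^{m-\alpha}c_\mu)$, and those with $L\sim\mu$ to $O(\mu^{m-\alpha-1}\log2\mu)$. In $\pt_tb_\mu$, the operator $p$ costs a factor $\mu^4$ on either function. The remaining terms are bounded by
\[
\|(nE)_L\|_{d+1,2}\|v_N\|_{2,\infty}\les L^{7/4-s}N^{m+2},
\]
and they sum to $O(\mu^{m+2})$. Since $\alpha<2$, \eqref{b} follows.

The next lemma treats the resonance at frequency $\la^{1/3}$. With $\Phi$ as in \eqref{Phi}, let
\[
\cD=\{(\xi,\eta):\ |\xi|\sim N,\ 0<|\eta|\le|\xi|/10,\ |\Phi(\xi,\eta)|\le\la\om(\eta)/2\}.
\]
On $\cD$ we have $\la\om(\eta)/2\le p(\xi+\eta)-p(\xi)\les N^3|\eta|$. Hence
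\begin{equation}\label{D}
|\xi+\eta|\ge|\xi|\quad\text{and}\quad\la\jb\eta\les N^3\qquad\text{on }\cD.
\end{equation}
In particular $\cD$ is empty unless $N\gtrsim\la^{1/3}$.

\begin{lem}\label{res}
For nonnegative functions $z,f,f'$,
\[
\iint_\cD\frac{z(\eta)f(\xi)f'(\xi+\eta)}{\jb{\Phi(\xi,\eta)}}\,d\xi\,d\eta\les C_d\,\|\jb\eta^2z\|_{L^2}\|f\|_{L^2}\|f'\|_{L^2},
\]
where $C_d=\la^{-(2d-1)/6}$ for $d\le2$ and $C_3=N^{-5/2}(\log N)^3$.
\end{lem}

\begin{proof}
\underline{Case: $d=1,2$.} By the Cauchy-Schwarz inequality it suffices to show, for fixed $\xi$, that
\[
\mathcal I:=\int\mathbf 1_\cD\,\jb\eta^{-4}\jb\Phi^{-2}\,d\eta\les\la^{-(2d-1)/3}.
\]
Let $k=|\xi|$ and $r=|\eta|$, and let $\vartheta$ be the angle between $\xi$ and $\eta$. By \eqref{D}, $\vartheta\le2\pi/3$. Write $\Phi=rH(r)-y$, where
\[
H(r)=\frac{p(k+r)-p(k)}r-\la\jb r,\qquad y=p(k+r)-p(\xi+\eta)\ge0.
\]
If $d=1$, then $y=0$ and $\mathcal I\le\int_0^\infty\jb r^{-4}\jb{rH}^{-2}dr$. If $d=2$, then $y\sim N^3r\vartheta^2$ and $\pt_\vartheta y\sim N^3r\vartheta$, so $d\vartheta\les(\la ry)^{-1/2}dy$. Integrating in $y$, we get
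\[
\mathcal I\les\la^{-1/2}\int_0^\infty\jb r^{-4}r^{1/2}\big(\jb{rH}^{-3/2}+\mathbf 1_{H>0}\jb{rH}^{-1/2}\big)\,dr.
\]
Let $c>0$ be small. In both dimensions the range $r\ge c\la^{1/5}$ satisfies the required bound, simply because $\jb{rH}\ge1$. Consider an interval $[j-1,j]$ with $1\le j\le2c\la^{1/5}$. If $k^3\ge\la j$, then $H\ge\la$ on it, and it contributes $O(j^{-4}\la^{-1})$. Otherwise
\[
H''=8k+6r-\la\jb r^{-3}\le-2\Lambda,\qquad\Lambda=\la j^{-3}/10.
\]
Let $[a,b]$ be the part of the interval where $H\ge0$. If there is none, let $a=b$ be the maximum point of $H$. Concavity gives $H\ge\Lambda(r-a)(b-r)$ on $(a,b)$, and $|H|\ge\Lambda\operatorname{dist}(r,\{a,b\})^2$ on the whole interval. Thus $\int_{H>0}H^{-1/2}dr\le\pi\Lambda^{-1/2}$. Moreover,
\[
\sup_{a\ge0}\int_0^\infty r^{(d-1)/2}\jb{\Lambda r(r-a)^2}^{-3/2}dr\les\Lambda^{-(d+1)/6},
\]
as one sees by scaling to $\Lambda=1$ and separating $|r-a|\le r/2$ from its complement. So the interval contributes $O(j^{-5/2}\la^{-(2d-1)/3})$, and we can sum over $j$.

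\smallskip\noindent\underline{Case: $d=3$.} For fixed $\xi$, the set of $|\eta|\les N$ with $|\xi\wedge\eta|\le N^{-3}|\xi|$ has volume $O(N^{-5})$. By the Cauchy-Schwarz inequality it contributes a constant $O(N^{-5/2})$. Divide the rest of $\cD$ into $O((\log N)^2)$ pieces on which
\[
|\eta|\sim\mu,\qquad|\xi\wedge\eta|\sim\nu N,\qquad\text{where }\mu,\nu\in2^{\mathbb Z},\quad N^{-3}\les\nu\le\mu\les N.
\]
We show that each piece contributes a constant $O(N^{-5/2}\log N)$.

Cut the annulus $|\xi|\sim N$ into tiles of radial length $c\mu$ and angular diameter about $c\nu/N$, where $c>0$ is small. If $\xi$ lies in a given tile, then $\xi+\eta$ lies in one of $O_c(1)$ tiles, and conversely. So we may assume that $f$ and $f'$ are supported in tiles $\mathcal A\ni\xi_0$ and $\mathcal A'\ni\xi_0+\eta_0$, where $(\xi_0,\eta_0)$ belongs to our piece of $\cD$. Choose the first axis along $\xi_0$ and the third axis orthogonal to $\eta_0$. Then
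\[
\mathcal A\subset\xi_0+\cR,\qquad\mathcal A'\subset\xi_0+\eta_0+\cR,\qquad\mathcal A'-\mathcal A\subset\eta_0+\cR,
\]
where $\cR=\{|x_1|\le Cc\mu,\ |x_2|,|x_3|\le Cc\nu\}$. By the Cauchy-Schwarz inequality,
\[
\Big(\int\frac{f(\xi)f'(\xi+\eta)}{\jb{\Phi(\xi,\eta)}}d\xi\Big)^2\le\int\frac{f(\xi)^2}{\jb{\Phi(\xi,\eta)}}d\xi\int\frac{f'(\zeta)^2}{\jb{\Phi(\zeta-\eta,\eta)}}d\zeta.
\]
It is therefore enough to prove, for $\xi\in\mathcal A$ and $\zeta\in\mathcal A'$, that
\begin{equation}\label{LW}
\int_{\eta_0+\cR}\frac{d\eta}{\jb{\Phi_1}\jb{\Phi_2}}\les N^{-5}(\log N)^2,\qquad\Phi_1=\Phi(\xi,\eta),\quad\Phi_2=\Phi(\zeta-\eta,\eta).
\end{equation}

We have $\nabla p(x)=a(x)x$ with $a(x)=2+4|x|^2$, and $\la\nabla\om(\eta)=b(\eta)\eta$. On $\eta_0+\cR$, \eqref{D} gives $0<b\les N^3/\mu$, and $|\nabla b|\les b/\mu$. Put
\[
X=\nabla_\eta(\Phi_1-\Phi_2)=\nabla p(\xi+\eta)-\nabla p(\zeta-\eta),\qquad X'=\nabla_\eta\Phi_2=\nabla p(\zeta-\eta)-b\eta.
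\]
Let $a_0=a(\xi_0)$ and $a_1=a(\xi_0+\eta_0)$. At the point $(\xi,\eta,\zeta)=(\xi_0,\eta_0,\xi_0+\eta_0)$,
\[
X\wedge X'=-\big(a_0a_1+b(a_1-a_0)\big)\,\xi_0\wedge\eta_0.
\]
By \eqref{D}, $a_1\ge a_0$, so there is no cancellation, and $|X_1X_2'-X_2X_1'|\gtrsim N^5\nu$ at this point.

The second components of $\eta$, $\xi+\eta$ and $\zeta-\eta$ are $O(\nu)$, and these vectors vary in translates of $2\cR$. Hence the entries of
\[
\begin{pmatrix}X_1/(N^2\mu)&X_2/(N^2\nu)\\ X_1'/N^3&\mu X_2'/(N^3\nu)\end{pmatrix}
\]
are $O(1)$, and they differ by $O(c)$ from their values at the point above, where the determinant has modulus $\gtrsim1$. This is the Jacobian matrix of $((\Phi_1-\Phi_2)/(N^2\mu),\Phi_2/N^3)$ in the variables $(\eta_1,\nu\eta_2/\mu)$, which range over a convex set. For small $c$ and fixed $\eta_3$, the map $(\eta_1,\eta_2)\mapsto(\Phi_1,\Phi_2)$ is therefore injective, with Jacobian $\gtrsim N^5\nu$. Since $|\Phi_1|,|\Phi_2|\les N^4$ and $\eta_3$ ranges over an interval of length $O(\nu)$, \eqref{LW} follows.
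\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{free}]
For $t\ge\tau$ write $Z=\sum_\pm e^{\pm i\la t\om}z_\pm$. Then $|\hat z_\pm|\le|\hat g|+\jb\eta^{-1}|\hat h|$ and $\|z_\pm\|_{H^{s-1}}\les\cN$. We call the case $d=1$ with the second choice of $\Gamma$ \emph{exceptional}. In it we may assume $\theta>1$, since otherwise $r_1\le\kappa$ and the first choice suffices. In all other cases
\begin{equation}\label{Gam}
\int\jb{\la\om(\eta)}^{-1}|\hat z_\pm(\eta)|\,d\eta\les\Gamma,
\end{equation}
either because $\|\jb{\la\om}^{-1}\|_{L^2}\sim r_d$ or by the definition of $[\,\cdot\,]$. Note also that $\la^{-1}\cN\les\Gamma$ always.

\smallskip\noindent\underline{Step 1: the primitive.} Let $\Psi(t)=\int_\tau^tP_1Z$. We claim that $\|\Psi\|_{L^\infty}\les\Gamma$. Outside the exceptional case this follows from \eqref{Gam}. In the exceptional case, $\la\Psi$ is a linear combination of convolutions of $P_1g$ and $P_1h$ with kernels
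\[
\mathrm{p.v.}\int e^{i(x\eta+\sigma\eta\jb\eta)}a(\eta)\frac{d\eta}\eta,\qquad\sigma\in\mathbb R,
\]
where $a=\chi(\eta/2)\jb\eta^{-j}$ and $j=1,2$. These kernels are bounded uniformly in $x$ and $\sigma$. Indeed, on $|\eta|\le\jb\sigma^{-1/3}$ we may replace $a(\eta)e^{i\sigma\eta(\jb\eta-1)}$ by $1$ at a cost $O(1)$, and a bounded Dirichlet integral remains. Each dyadic piece $|\eta|\sim\nu\ge\jb\sigma^{-1/3}$ contributes $O((\jb\sigma\nu^3)^{-1/2})$ by van der Corput's lemma, since $|(\eta\jb\eta)''|\sim|\eta|$ on the support of $a$. The claim follows.

\smallskip\noindent\underline{Step 2: the sum $\cB'(Z)$.} Both $b_1$ and $\pt_tb_1$ are bounded in $L^1$. So the term $\mu=1$ is $O(\Gamma)$, by Step 1 and an integration by parts in $t$.

For $2\le\mu\le\sqrt\la$ we integrate by parts using the primitive $(\pm i\la\om)^{-1}e^{\pm i\la t\om}P_\mu z_\pm$. By \eqref{hom} and \eqref{b}, the boundary terms and the integral are together bounded by
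\[
C\cN\big(\la^{-1}\mu^{-1-\theta}+\la^{-3/2}\mu^{3-d/2-\theta}c_\mu^2\big).
\]
The sum over these $\mu$ is $\les\cN(\la^{-1}+\la^{-(d+2\theta)/4})$.

For $\mu>\sqrt\la$, \eqref{hom} and \eqref{b} directly give the bound $C\cN\la^{-1/2}\mu^{1-d/2-\theta}c_\mu^2$. This sums to $O(\cN\la^{-(d+2\theta)/4})$ unless $d=1$ and $\theta<1/2$. In that case $m>5/2$, and we use instead
\[
\|Z_\mu\|_{2,2}\|E_{\le K\mu}\|_{2,\infty}\|v_{\le K\mu}\|_{\infty,2}\les\cN\mu^{1-s}\mu^{m-3/2}=\cN\mu^{-1/2-\theta},
\]
whose sum obeys the same bound.

\smallskip\noindent\underline{Step 3: the sum $\cB''(Z)$.} Write $E_L=u_L+w_L$. Since $\|Z_{\ll N}\|_{L^\infty}\les\cN$, the terms with $w_L$ contribute $O(\cN\int_0^{t_0}\|w\|_{H^m}dt)$.

The nonlinearity of \eqref{4NLS} is bounded in $H^s$. By Duhamel's formula we may therefore replace $u$ by $U(t)f$ with $\|f\|_{H^s}\les1$, provided that we integrate over an arbitrary subinterval of $[\tau,t_0]$. After the time integration, the term with indices $(L,N)$ is bounded by
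\[
C\sum_\pm\iint_{|\eta|\les N/K}\frac{|\hat z_\pm(\eta)|\,|\hat f_L(\xi)|\,|\widehat{P_Nv_0}(\xi+\eta)|}{\jb{p(\xi+\eta)-p(\xi)\pm\la\om(\eta)}}\,d\xi\,d\eta.
\]
The substitution $(\xi,\eta)\mapsto(\xi+\eta,-\eta)$ exchanges the two signs, so we consider only the phase $\Phi$. Note that $\|f_L\|_{L^2}\|P_Nv_0\|_{L^2}\les N^{-\theta}c_Lc_N$. By Lemma \ref{res}, the region $\cD$ contributes
\[
\les\cN\sum_{L\sim N\gtrsim\la^{1/3}}C_dN^{-\theta}c_Lc_N\les\cN\kappa.
\]
Outside $\cD$ we have $\jb\Phi\gtrsim\jb{\la\om(\eta)}$, and the total contribution is $O(\Gamma)$ by \eqref{Gam}.

In the exceptional case \eqref{Gam} is not available, and we first split off $\chi(N^3D)Z=\chi(N^3D)\pt_t\Psi$ from $Z_{\ll N}$. The rest has $|\eta|\ge N^{-3}$, and on that set \eqref{Gam} holds with $\Gamma\log N$ in place of $\Gamma$. For the part split off we integrate by parts in $t$. As in Lemma \ref{rho}, $\pt_t(U(t)f_L\cdot\bar v_N)$ is the $x$-derivative of a function of $L^1$ norm $O(N^{3-\theta})$. Moreover $\|\pt_x\chi(N^3D)\Psi\|_{L^\infty}\les N^{-3}\Gamma$. So this part, including the boundary terms, is $O(\Gamma N^{-\theta})$. Since $\sum_NN^{-\theta}\log N<\infty$, the proof is complete.
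\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{forced}]
We have $P_1Q^{(2)}=0$. Put $\gamma_\mu=\min(1,\mu^4\la^{-2})$. We claim that for $\mu\ge2$,
\begin{equation}\label{Q2}
\|Q^{(2)}_\mu\|_{q,2}\les\gamma_\mu\mu^{-s-\alpha-2\beta}c_\mu,\qquad
\|Q^{(2)}_\mu\|_{L^\infty_tL^2_x}\les\la^{1/2}\gamma_\mu\mu^{-s-d/2}c_\mu.
\end{equation}
The term $\la^{-2}\Pi WIG$ occurs only for $\mu\les\sqrt\la$. Both bounds for it follow from \eqref{inh}, \eqref{dual} and Lemma \ref{rho}. The term $(1-\Pi)\Theta$ occurs only for $\mu\gtrsim\sqrt\la$, and we use the first formula in \eqref{Theta}. Its part $W\Delta\rho$ is estimated in the same way. For the other two parts we use \eqref{hom} and
\[
\|I\rho_\mu\|_{q,2}\les\mu^{-2\beta}\|\rho_\mu\|_{q',2},\qquad\|I\rho_\mu\|_{L^\infty_tL^2_x}\les\mu^{-s-2}\les\mu^{-s-d/2}c_\mu,
\]
the first of which is Bernstein's inequality. This proves \eqref{Q2}.

Since $\gamma_\mu\mu^{-a}\le\la^{-\min(a,4)/2}$ for $a\ge0$, the second bound in \eqref{Q2} gives the Sobolev estimate of the lemma. The first bound and \eqref{b} give
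\[
|\cB'(Q^{(2)})|\les\sum_\mu\gamma_\mu\mu^{-d-\theta}c_\mu^2\les\la^{-(d+\theta)/2}.
\]

We turn to $\cB''(Q^{(2)})$. As $s+\alpha+2\beta\ge4$, \eqref{Q2} gives $\|Q^{(2)}_{\ll N}\|_{q,2}\les\la^{-2}\log N$. By \eqref{Ev} and $2-\alpha<4-d$, the terms with $N\le\sqrt\la$ contribute
\[
\les\la^{-2}\sum_{N\le\sqrt\la}N^{2-\alpha-\theta}\log N\les\la^{-2}\la^{(4-d-\theta)/2}=\la^{-(d+\theta)/2}.
\]
For $N>\sqrt\la$ we use \eqref{Q2} and Bernstein's inequality to get
\[
\|Q^{(2)}_{\ll N}\|_{L^\infty_tL^4_x}\les\la^{1/2}\sum_\mu\gamma_\mu\mu^{-3-d/4}\les\la^{-1-d/8}.
\]
By \eqref{Str}, $\|E_L\|_{L^\infty_tL^2_x}\|v_N\|_{L^1_tL^4_x}\les N^{-\theta-d/4}$. These terms therefore contribute $O(\la^{-1-d/4-\theta/2})$, which is $O(\la^{-(d+\theta)/2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} Added, H. and Added, S., \textit{Equations of Langmuir turbulence and nonlinear Schr\"odinger equation: smoothness and approximation}. J. Funct. Anal. {\bf 79} (1988), 183--210.

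\bibitem{BH} Bejenaru, I. and Herr, S., \textit{Convolutions of singular measures and applications to the Zakharov system}. J. Funct. Anal. {\bf 261} (2011), 478--506.

\bibitem{BHHT} Bejenaru, I., Herr, S., Holmer, J. and Tataru, D., \textit{On the 2D Zakharov system with $L^2$ Schr\"odinger data}. Nonlinearity {\bf 22} (2009), 1063--1089.

\bibitem{C} Choi, B., \textit{Remark on the adiabatic limit of quantum Zakharov system}. arXiv:1906.10807.

\bibitem{FLS} Fang, Y.-F., Lin, C.-K. and Segata, J., \textit{The fourth order nonlinear Schr\"odinger limit for quantum Zakharov system}. Z. Angew. Math. Phys. {\bf 67} (2016); arXiv:1605.02428.

\bibitem{FN} Fang, Y.-F. and Nakanishi, K., \textit{Global well-posedness and scattering for the quantum Zakharov system in $L^2$}. Proc. Amer. Math. Soc. Ser. B {\bf 6} (2019), 21--32.

\bibitem{F} Frank, R.L., \textit{Eigenvalue bounds for Schr\"odinger operators with complex potentials}. Bull. Lond. Math. Soc. {\bf 43} (2011), 745--750.

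\bibitem{GHPG} Garcia, L.G., Haas, F., de Oliveira, L.P.L. and Goedert, J., \textit{Modified Zakharov equations for plasmas with a quantum correction}. Phys. Plasmas {\bf 12} (2005), 012302.

\bibitem{GZG} Guo, Y., Zhang, J. and Guo, B., \textit{Global well-posedness and the classical limit of the solution for the quantum Zakharov system}. Z. Angew. Math. Phys. {\bf 64} (2013), 53--68.

\bibitem{HS} Haas, F. and Shukla, P.K., \textit{Quantum and classical dynamics of Langmuir wave packets}. Phys. Rev. E {\bf 79} (2009), 066402.

\bibitem{JSW} Jia, R., Shen, J. and Wu, Y., \textit{The subsonic limit of the 3D Zakharov system}. arXiv:2607.12685.

\bibitem{KT} Keel, M. and Tao, T., \textit{Endpoint Strichartz estimates}. Amer. J. Math. {\bf 120} (1998), 955--980.

\bibitem{KPV} Kenig, C.E., Ponce, G. and Vega, L., \textit{On the Zakharov and Zakharov-Schulman systems}. J. Funct. Anal. {\bf 127} (1995), 204--234.

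\bibitem{KRS} Kenig, C.E., Ruiz, A. and Sogge, C.D., \textit{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}. Duke Math. J. {\bf 55} (1987), 329--347.

\bibitem{KTz} Koch, H. and Tzvetkov, N., \textit{On the local well-posedness of the Benjamin-Ono equation in $H^s(\mathbb R)$}. Int. Math. Res. Not. {\bf 2003}, 1449--1464.

\bibitem{MN} Masmoudi, N. and Nakanishi, K., \textit{Energy convergence for singular limits of Zakharov type systems}. Invent. Math. {\bf 172} (2008), 535--583.

\bibitem{OT} Ozawa, T. and Tsutsumi, Y., \textit{The nonlinear Schr\"odinger limit and the initial layer of the Zakharov equations}. Differential Integral Equations {\bf 5} (1992), 721--745.

\bibitem{P} Pausader, B., \textit{Global well-posedness for energy critical fourth-order Schr\"odinger equations in the radial case}. Dyn. Partial Differ. Equ. {\bf 4} (2007), 197--225.

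\bibitem{RV} Ruiz, A. and Vega, L., \textit{On local regularity of Schr\"odinger equations}. Int. Math. Res. Not. {\bf 1993}, 13--27.

\bibitem{SW} Schochet, S. and Weinstein, M.I., \textit{The nonlinear Schr\"odinger limit of the Zakharov equations governing Langmuir turbulence}. Comm. Math. Phys. {\bf 106} (1986), 569--580.

\bibitem{St} Stein, E.M., \textit{Harmonic Analysis}. Princeton University Press (1993).

\bibitem{Z} Zakharov, V.E., \textit{Collapse of Langmuir waves}. Sov. Phys. JETP {\bf 35} (1972), 908--914.

\end{thebibliography}
\end{document}
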